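\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,a4}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\BB{{\cal B}}
\def\DD{{\cal D}}
\def\EE{{\cal E}}
\def\FF{{\cal F}}
\def\HH{{\cal H}}
\def\II{{\cal I}}
\def\MM{{\cal M}}
\def\NN{{\cal N}}
\def\OO{{\cal O}}
\def\PP{{\cal P}}
\def\VV{{\cal V}}
\def\dis{\mathop{\rm Dis}\nolimits}
\def\aut{\mathop{\rm Aut}\nolimits}
\def\gl{\mathop{\rm GL}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}
 {\begin{trivlist}\item[\hskip\labelsep{\bf Proof.}]}
 {\hfill$\Box$\end{trivlist}}

\begin{document}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Topological Triviality and the Milnor Number\\ of a Map-Germ of Any Corank}
\author{Claude}
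\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a L\^e--Ramanujam theorem for mappings. Let $f:(\C^n,0)\to(\C^n,0)$ have an isolated instability and any corank, with $n\leq 8$, which is the whole of Mather's nice range. A good unfolding of $f$ is topologically trivial if and only if its discriminant Milnor number is constant. No dimension is excepted. For germs of any corank from $n$-space to $(n+1)$-space, $n\leq 11$, we prove the same for the image Milnor number, provided that the local algebra is constant in the family.
\end{abstract}

\section{Introduction}

One integer controls the topology of a family of isolated hypersurface singularities. By the work of L\^e and Ramanujam \cite{lr}, completed by Timourian \cite{tim} and King \cite{king}, a family with constant Milnor number is topologically trivial. Their argument excludes surfaces, a case which has only recently been settled, \cite{oa}.

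A map-germ $f:(\C^n,0)\to(\C^p,0)$, $p\leq n+1$, with an isolated instability also has a Milnor number. In the nice dimensions $f$ has a stable perturbation, and the discriminant of this, the disentanglement of $f$, is homotopically a wedge of spheres, \cite{dm,mn}. The number of spheres is the discriminant Milnor number, or the image Milnor number if $p=n+1$. The basic equisingularity problem for mappings is whether this number controls topological triviality.

Much is known when the source is a plane. For maps to $\C^3$ the Milnor number of the double point curve decides triviality, \cite{chr,fp}, and for maps to $\C^2$ one uses the Milnor number of the discriminant curve, \cite{gaffney,not}. In higher dimensions Damon treated weighted homogeneous germs, \cite{damon}, and Gaffney obtained Whitney equisingularity from the constancy of a long list of polar invariants, \cite{gaffney}. For corank $1$ germs with $p=n+1$, Houston \cite{houston} showed that the $\mu_I^*$-sequence suffices for the image. Gim\'enez Conejero and Nu\~no-Ballesteros took the corank $1$ theory further in \cite{gn1,gn2}. These arguments use the fact that the multiple point spaces are complete intersections, which fails in higher corank. They also pass through Whitney's conditions, which are stronger than topological triviality.

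Our main result, Theorem~\ref{main}, solves the problem for equidimensional maps: {\em for $n=p\leq 8$ and any corank, a good unfolding is topologically trivial if and only if its discriminant Milnor number is constant}. Theorem~\ref{constalg} gives the same conclusion for $p=n+1\leq 12$, again in any corank, when the local algebra is constant.

We start, as in \cite{houston}, from the Euler characteristics of the strata of the disentanglement. The main new point is that the Milnor number controls all of them. To see this we regard the fibres of $f$ as points of the variety of finite algebras. On that variety the dense orbit has finite stabilizer, and this forces the equivariant $\DD$-modules to be governed by the complement of the discriminant.

Section~\ref{sec:strata} fixes notation and collects the Lefschetz theorems we need. Section~\ref{sec:cyl} reduces topological triviality to a statement about each stratum separately. Section~\ref{sec:recog} gives a criterion for that statement in dimensions other than two. Section~\ref{sec:two} treats dimension two by adapting the Euler characteristic argument of \cite{oa} to pairs that need not be Gorenstein. The $\DD$-modules appear in Section~\ref{sec:dmod}. The two theorems are proved in Sections~\ref{sec:const} and~\ref{sec:equi}, and the last section says what remains open.

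\section{Stable unfoldings and their strata}
\label{sec:strata}

Throughout, $f:(\C^n,0)\to(\C^p,0)$ is an unstable germ with an isolated instability, and either $p=n\leq 8$ or $p=n+1\leq 12$. We write $\dis(f)$ for its disentanglement and $\mu(f)$ for the number of spheres in it. Let $F(x,t)=(f_t(x),t)$ be an unfolding over a disc $\Delta$ with $f_t(0)=0$. Let $T=\{0\}\times\Delta$ be the parameter axis in the target. The local algebra $\OO_n/f_t^*{\mathfrak m}_p\OO_n$ is denoted $Q_t$, and $m=\dim Q_0$.

\begin{definition}[Cf.\ \cite{gaffney,houston}]
The unfolding $F$ is {\em good} if it has a finite proper representative such that $F^{-1}(T)=\{0\}\times\Delta$ and every $f_t$ is stable away from the origin. It is {\em topologically trivial} if germs of homeomorphisms of source and target, preserving $t$, transform it into $f\times{\rm id}$.
\end{definition}

We assume that $F$ is good, and we shrink $\Delta$ freely.

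We use the following facts from \cite{mather,mn}. The {\em type} of a point in the target of a finite map is the isomorphism class of the algebra $A$ of its fibre. A type is {\em local} if the fibre has exactly one point. For a stable map the points of type $A$ form a manifold of codimension
\[
(p-n)\dim A+\dim\aut A ,
\]
along which the map is an analytic product. In our dimensions there are finitely many types of codimension at most $p$. Their local factors are weighted homogeneous, of embedding dimension at most $2$. For $p=n$ these factors, with their codimensions, are
\begin{equation}\label{list}
A_k=(x^{k+1}):\ k,\quad I_{a,b}=(xy,x^a+y^b):\ a+b,\quad (x^2,y^3):\ 7,\quad (x^2+y^3,xy^2):\ 8 .
\end{equation}
Here $a,b\geq2$. The list contains every complete intersection of length at most $7$.

Choose a stable unfolding $G$ of $F$. Its target is $\C^P=\C^p\times\C^c$, with coordinates $y$ and $b=(t,u)$. Put $o_t=(0,t,0)$. Let $N$ be a small conical neighbourhood of $0$ in $\C^P$, and let $\Omega\subset N$ be the open set where the type has codimension at most $p$. We Whitney stratify $N$ so that $\Omega$ is stratified by type and the stratum of $0$ consists of the points of type $Q_0$. If the $Q_t$ are all isomorphic, then $T$ lies in this stratum.

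Let $B=\{|y|\leq\epsilon\}$ be a Milnor ball for $f$ and put $M_t=(B\setminus\{0\})\times\{t\}$. A {\em stratum} of $M_t$ is a connected component $S$ of the set of points of some type. It is a manifold with boundary $\partial S=S\cap\{|y|=\epsilon\}$. We write $Z(S)$ for the stratum of $\Omega$ containing it, and $S_\eta=S\cap\{|y|\leq\eta\}$, where $\eta$ is a Milnor radius for $f_t$. Over the punctured disc the strata form smooth fibre bundles, so it suffices to study one small $t\neq0$. Euler characteristics of strata are taken with compact supports. Let $\VV$ be the discriminant of $F$, which is its image if $p=n+1$.

\begin{lemma}\label{mu}
The number $\mu(f_t)$ is constant if and only if $\chi(M_t\setminus\VV)=0$. This holds if $F$ is topologically trivial.
\end{lemma}
\begin{proof}
As $f_t$ is stable over $\eta\leq|y|\leq\epsilon$, the space $\dis(f_0)$ is obtained from $\dis(f_t)$ by attaching the part of $\VV_t$ in this shell. Hence
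\[
\chi(\dis(f_0))-\chi(\dis(f_t))=\chi(\VV_t\cap B)-1=-\chi(M_t\setminus\VV).
\]
A trivialization preserves $\VV$. So if one exists, $t|\VV$ has no vanishing cycles and $\chi(\VV_t\cap B)=1$.
\end{proof}

We use three standard results, for which see \cite[Part II]{gm} and \cite[Chapters 5 and 6]{sch}. Local systems may have infinite rank. Let $S$ have complex dimension $d$.
\begin{itemize}
\item[(L1)] On passing downwards through a stratified Morse point of a strictly plurisubharmonic function, its superlevel set in a $d$-dimensional stratum changes by a $(d-1)$-connected pair. In particular $(S,\partial S)$ is $(d-1)$-connected.
\item[(L2)] If $Z=Z(S)$, then $(Z,Z\cap\partial M_0)$ is $(d-1)$-connected. This is the local Lefschetz theorem, and it holds equally at $o_t$.
\item[(L3)] $H^j_c(S;L)=0$ for $j>d$ and every local system $L$. This is the vanishing theorem for Stein spaces.
\end{itemize}

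For a complex $\FF$ on $N$ whose cohomology is locally constant on strata, put
\[
\Phi(\FF)=R\Gamma_c(M_t;\FF)[-c],\qquad
\sigma(\FF)={\rm Cone}(\FF_0\to\FF_{o_t})[-c-1].
\]

\begin{lemma}\label{lef}
If $\FF\in{}^pD^{\geq0}$, then $H^j\Phi(\FF)\cong H^j\sigma(\FF)$ for $j<0$. If $Q_t$ is constant these groups vanish, and $\Phi$ is an exact functor from perverse sheaves to vector spaces.
\end{lemma}
\begin{proof}
Restrict $\FF$ over a general line through $0$ in $\C^c$, with coordinate $s$. The restriction lies in ${}^pD^{\geq 1-c}$. Its vanishing cycles for $s$ are supported at the origin, and $\varphi_s[-1]$ is left $t$-exact. So for general $b$ the cone of $\FF_0\to R\Gamma(B\times\{b\};\FF)$ lies in degrees $\geq-c$. The same is true at $o_t$, with the ball $B_\eta$. For general $b$ near $(t,0)$, triviality over the shell gives $R\Gamma(B\times\{b\},B_\eta\times\{b\};\FF)=\Phi(\FF)[c]$. Thus the cone of $\sigma(\FF)\to\Phi(\FF)$ lies in degrees $\geq0$.

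If $Q_t$ is constant, then $\sigma=0$. For perverse $\FF$, (L3) shows that $\Phi(\FF)$ lies in degrees $\leq0$.
\end{proof}

\section{Cylinders and topological triviality}
\label{sec:cyl}

\begin{definition}
A stratum $S$ is a {\em cylinder} if it is diffeomorphic to $\partial S\times[0,\infty)$.
\end{definition}

The strata of $M_0$ are cylinders, and a point is not one. The argument of this section is a monotone union argument in the tradition of \cite{brown,sieb,king}.

Call a smooth real vector field on $(B\setminus\{0\})\times\Delta$ {\em admissible} if locally it is a combination, with smooth coefficients, of real parts of holomorphic fields that lift through $F$. It lifts uniquely to the source, so its flow is an automorphism of $F$ off the axes. It also preserves types.

Off $T$ the map $F$ is locally a trivial unfolding of a stable map. By a partition of unity, a compactly supported field on a stratum of $M_t$, or an admissible field on $M_t$, therefore extends to an admissible field tangent to all the fibres. In the same way we obtain admissible fields dual to $d|y|$, $d\,{\rm Re}\,t$ and $d\,{\rm Im}\,t$ on the {\em collar} $\epsilon/2\leq|y|\leq\epsilon$. So $F$ is a product over the collar, in both $|y|$ and $t$. Put $U_a=\{|y|>a\}$.

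\begin{lemma}\label{push}
Let $X$ be a closed union of strata of $M_t$, all cylinders. Let $K\subset X$ be compact and $\epsilon/2<a<b<\epsilon$. Then an admissible isotopy with compact support in $\{0<|y|<b\}$ moves $K$ into $U_a$.
\end{lemma}
\begin{proof}
Let $S$ be a stratum open in $X$ and choose $a<b'<b$. By induction on the number of strata we may assume $K\setminus S\subset U_{b'}$. Then $K\setminus U_{b'}$ is a compact subset of $S$. Enlarge it to a compact set $K'$ that contains each radial segment of the collar which it meets.

As $S$ is a cylinder, an isotopy with compact support in $S\setminus\partial S$ moves $K'$ into $U_{\epsilon/2}$. After conjugating by a reparametrization of the collar, which preserves $K'$, its support lies in $\{|y|<b'\}$. Extend it to an admissible isotopy with support in the same set. Finish by pushing outwards along the collar into $U_a$.
\end{proof}

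\begin{theorem}\label{triv}
If all strata of all $M_t$ are cylinders, then $F$ is topologically trivial, by homeomorphisms that preserve the axes and are diffeomorphisms off them.
\end{theorem}
\begin{proof}
Take $\Delta$ closed. We first prove Lemma~\ref{push} for all $t$ at once, with $K=\{|y|\geq\eta_0\}\times\Delta$. Choose $a=a_3<a_2<a_1<a_0=b$. An isotopy given by the lemma for one $t$ also works for nearby parameters. So for $i=1,2,3$ in turn we can find $0<\eta_i<\eta_{i-1}$ and a finite open cover of $\Delta$ with this property: over each member, an isotopy supported in $\{\eta_i<|y|<a_{i-1}\}$ moves $\{|y|\geq\eta_{i-1}\}$ into $U_{a_i}$.

Tile $\Delta$ by small hexagons refining all three covers. Colour them with three colours so that tiles of one colour are disjoint. Use the $i$th isotopies over the tiles of colour $i$, cutting them off just outside the tiles. This gives an automorphism $g_i$. Then $g_3g_2g_1$ moves $K$ into $U_a$ and is the identity on $U_b$.

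Now let $a_k$ decrease to $\epsilon/2$. We construct compactly supported automorphisms $h_k$ with
\[
h_k(U_{a_k})\supset\{|y|\geq1/k\},\qquad h_{k+1}=h_k\ \mbox{ on }U_{a_k}.
\]
Given $h_k$, put $h_{k+1}=h_kg^{-1}$, where $g$ fixes $U_{a_k}$ and moves $h_k^{-1}\{|y|\geq1/(k+1)\}$ into $U_{a_{k+1}}$. The limit of the $h_k$ identifies $F$ over $U_{\epsilon/2}\times\Delta$, where it is a product, with $F$ over $(B\setminus\{0\})\times\Delta$. Hence $F$ is smoothly trivial off the axes. The trivializing diffeomorphisms are proper and preserve $t$, so they extend to homeomorphisms which are the identity on the axes.
\end{proof}

For a stratum $S$, choose a real analytic function $\alpha\geq0$ on $B$ whose zero set is $(\overline S\setminus S)\cup\{0\}$. For small $\delta$ the set $R=R_\delta=S\cap\{\alpha\leq\delta\}$ is a product over $(0,\delta]$. Thus $H^*_c(S;L)=H^*(S,R;L)$.

\begin{lemma}\label{end}
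Suppose that the strata of $X=(\overline S\setminus S)\cap M_t$ are cylinders.
\begin{enumerate}
\item For small $\eta$, the inclusion $S_\eta\subset R$ is onto on $\pi_i$ for all $i\geq0$.
\item $\Phi(\FF)=0$ whenever $\FF|M_t$ is supported on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{push} to $X\cap\{|y|\geq\eta\}$. Retract the collar onto $\{|y|\leq a\}$ and then apply the inverse isotopy. This gives a stratum preserving homotopy $h_s$ of $B$, stationary near $0$, with $h_0={\rm id}$ and $h_1(X)\subset\{|y|<\eta\}$. For $\delta'\ll\delta$ it deforms $R_{\delta'}$ into $S_\eta$ within $R_\delta$, which proves (i).

It also shows that $S'_\eta\subset S'$ is a homotopy equivalence for each stratum $S'\subset X$. Now $\Phi(\FF)[c]=R\Gamma(M_t,\{|y|\leq\eta\};\FF)$, and $\FF|M_t$ is an iterated extension of shifts of direct images $Rj_*L'$ from such strata. This proves (ii).
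\end{proof}

\section{Recognizing cylinders}
\label{sec:recog}

If $H^j_c(S;\Q)=0$ for $j<d$, then $(-1)^d\chi(S)\geq0$ by (L3). So if a union of such strata of one dimension has Euler characteristic zero, each of them has. We use this without further comment.

\begin{proposition}\label{high}
Let $S$ be a stratum of dimension $d$ with $\chi(S)=0$. Then $S$ is a cylinder in each of the following cases.
\begin{enumerate}
\item $d=1$ and $H^0_c(S;\Q)=0$.
\item $d\geq3$, $H^j_c(S;L)=0$ for all $j<d$ and all local systems $L$, and $\pi_1(R)\to\pi_1(S)$ is injective.
\end{enumerate}
\end{proposition}
\begin{proof}
In (i), $S$ has a puncture and a boundary circle, so it is a half-open annulus.

In (ii), the vanishing in degrees $0$ and $1$ shows that $R$ is connected and that $\pi_1(R)$ maps onto $\pi=\pi_1(S)$. By (L3) the finite free $\Z\pi$-chain complex of $(S,R)$ has cohomology only in degree $d$, for all coefficients. It is therefore equivalent to a stably free module in that degree, of rank $\pm\chi(S)=0$. Such a module is zero, by Kaplansky's theorem that one-sided inverses of square matrices over $\Z\pi$ are two-sided. Hence $R\subset S$ is a homotopy equivalence.

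By (L1), $\pi_1(\partial S)\cong\pi$. By duality $S\cap\{\alpha\geq\delta\}$ is then an $h$-cobordism between its faces $|y|=\epsilon$ and $\alpha=\delta$, relative to their common boundary. In real dimension at least $6$, a smooth $h$-cobordism with one face removed is a half-open collar on the other face, \cite{stallings}.
\end{proof}

\section{Strata of dimension two}
\label{sec:two}

Here the $h$-cobordism theorem is not available. We use instead semistable reduction and the relative minimal model program for dlt threefolds, \cite[Chapters 5--7]{km}; see \cite{fujino} for the analytic setting. The idea of Step~2 below is that of \cite{oa}.

\begin{proposition}\label{two}
Let $S$ be a two-dimensional stratum with $H^*_c(S;\Q)=0$, and suppose that the other strata in its closure are cylinders. Suppose also that one of the following holds.
\begin{itemize}
\item[(a)] The closure of $S$ contains a one-dimensional stratum.
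\item[(b)] $Q_t$ is constant and, if $\pi_1(Z(S))$ is finite, the normalization of $\overline{Z(S)}$ is $\Q$-Gorenstein.
\end{itemize}
Then $S$ is a cylinder.
\end{proposition}

We need three facts.
\begin{itemize}
\item[(F1)] Let $D_1,\dots,D_r$ be reduced $\Q$-Cartier divisors through a point $z$ of a klt threefold, with log canonical sum. Suppose that $r=3$, or that $r=2$ and $z$ is not an lc centre. Then the germ is a quotient of $\C^3$ by a finite diagonal group acting freely in codimension one, and the $D_i$ are images of coordinate planes. For $r=3$ see \cite{dfkx}. For $r=2$, pass to the cover on which both divisors are Cartier. Their intersection is a minimal lc centre, hence a smooth curve, so the cover is smooth.
\item[(F2)] A nearby fibre $M$ of a deformation of a quotient surface singularity has $\chi(M)\geq1$. Indeed $M$ is Stein and a rational homology manifold, so $H^1(M;\Q)$ injects into $H^1(\partial M;\Q)=0$.
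\item[(F3)] If $(E,C)$ is a projective dlt surface pair with $C$ reduced and $K_E+C$ nef, then $(K_E+C)^2\leq3e_{\rm orb}(E\setminus C)$, \cite{langer}. Here a quotient point with group of order $g$ counts as $1/g$ in the Euler characteristic.
\end{itemize}

\begin{proof}
Let $(X,x)$ be the normalization of the closure of the threefold swept out by $S$. Let $D\subset X$ be the preimage of the smaller strata and $T$, and let $\Gamma$ be the preimage of $T$. Off $\Gamma$, both $X$ and $D$ are smooth over $\Delta$. As $X$ is irreducible, $X_0\setminus\{x\}$ is connected, and so $X_t\setminus D=S$.

The hypotheses give $H_c^*(X_t\setminus\Gamma;\Q)=0$ for all $t$, including $0$. Hence $\Gamma$ has one point in each fibre, and $H_c^*(X\setminus\Gamma;\Q)=0$. By duality,
\begin{equation}\label{dual}
H^*(X\setminus\Gamma;\Q)\cong H^*(\partial X_0;\Q).
\end{equation}
A finite base change affects neither hypotheses nor conclusion.

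\smallskip\noindent{\em Step 1. Let $\pi:Y\to X$ be projective and an isomorphism off $\Gamma$, with $Y$ normal and $\Q$-factorial. Then every contracted curve lies in an exceptional divisor.}

Let $A$ be $\pi$-ample. Its rational class vanishes on $\partial X_0$, because it extends over a resolution of $X_0$, whose intersection form is negative definite. By (\ref{dual}) it vanishes on $X\setminus\Gamma$. So on a resolution of $Y$, and hence on $Y$, it is numerically a combination of divisors lying over $\Gamma$. The coefficients are $\leq0$ by the negativity lemma. A contracted curve thus has negative intersection with one of these divisors.

\smallskip
After base change take a semistable log resolution of $(X,D)$ and run the minimal model program over $X$. We obtain a $\Q$-factorial dlt pair $(Y,H+Y_0)$ with $Y_0$ reduced and $\Lambda=K_Y+H$ nef over $X$. Here $H$ is the sum of the horizontal divisors over $D$. Write $Y_0=X_0'+E$, where $X_0'$ is the strict transform of $X_0$ and $E=\sum E_i$ is compact. Until Step~5 suppose that $H\neq0$. By Step~1, $\pi^{-1}(D)=H\cup E$, so $Y_t\setminus H=S$.

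\smallskip\noindent{\em Step 2. $\Lambda^2\cdot E_i=0$ for all $i$.}

Let $M_z$ be the Milnor fibre of $t$ at $z\in Y_0$. As $\pi$ is proper,
\begin{equation}\label{int}
0=\chi(S)=\int_{\pi^{-1}(x)}\chi(M_z\setminus H)\,d\chi(z).
\end{equation}
Suppose that $z$ lies on two or more components of $H+Y_0$. In the coordinates of (F1) we may take $t$ to be a monomial. Then $M_z\setminus H$ has a circle action without fixed points, and the integrand is $0$.

The remaining points form the sets $E_i\setminus C_i$, where $C_i$ is cut out by the other components. On these sets $E_i$ is a normal Cartier divisor, so adjunction gives $\Lambda|E_i\equiv K_{E_i}+C_i$. By (F2) and (F3),
\[
0\geq\sum e_{\rm orb}(E_i\setminus C_i)\geq\frac13\sum\Lambda^2\cdot E_i .
\]
Each term on the right is non-negative.

\smallskip\noindent{\em Step 3. We can contract $E$.}

Run the program for the dlt pair $(Y,H+E)$, contracting only rays on which $\Lambda$ is zero. This preserves Step~2, the general fibre, and the log canonicity of $(Y,H+Y_0)$. By the bound on lengths of extremal rays it ends with $k\Lambda+E$ nef for large $k$.

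Suppose that $E\neq0$, and let $C$ be the non-zero effective cycle $E\cdot X'_0$. As $E\equiv-X_0'$,
\[
0\leq\Lambda\cdot(k\Lambda+E)\cdot E=-\Lambda\cdot C\leq0 .
\]
So $(k\Lambda+E)\cdot C$ is the self-intersection of $C$ on $X_0'$. This is negative, as $C$ is exceptional, which contradicts nefness. Hence $E=0$.

\smallskip\noindent{\em Step 4. $(Y,H)$ is locally analytically trivial over $\Delta$.}

Now $(Y,H)$ is dlt and $\pi^{-1}(x)\subset H$. The surface $Y_0$ is Cohen--Macaulay and smooth off $H$. By log canonicity it is smooth at general points of $H\cap Y_0$, so it is normal. Let $z\in H\cap Y_0$. If $z$ is not an lc centre of $(Y,H+Y_0)$, then (F1) applies with the invariant function $t$ as one coordinate. The family is then a product at $z$, and the integrand in (\ref{int}) is $0$.

If $z$ is an lc centre, take the index one cover $(\widehat Y,\widehat H)$ of $K_Y+H$ at $z$. It is \'etale off $H$. By the classification of lc surface pairs, $\widehat Y_0$ has a cyclic quotient singularity and $\widehat H_0$ has a node. There are two cases.

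If the node is smoothed in $\widehat H_t$, that curve is an annulus. By (F2) the integrand at $z$ is then positive. If the node persists, then a one-dimensional lc centre of the dlt pair $(Y,H)$ passes through $z$. So two components of $H$ pass through $z$. By (F1) the family is again a product there, and the integrand is $0$.

By (\ref{int}) the first case cannot occur. Lifting vector fields from $\Delta$ now gives $S\cong Y_0\setminus H=X_0\setminus D$, which is a cylinder.

\smallskip\noindent{\em Step 5. The case $H=0$.}

Here (a) fails, and $X_t=Y_t$ has a quotient singularity. Put $Z=Z(S)$. By (L2) at $o_t$, the group $\pi_1(Z)$ is finite. So by (b) the normalization of $\overline Z$ has an index one cover $Z'$. At the point over $o_t$, the normalized fibre of $Z'\to\C^c$ is a Gorenstein quotient singularity. It is therefore smooth or a rational double point.

This fibre is reached by $c$ successive hypersurface sections, each smooth in codimension one. Apply inversion of adjunction, \cite[Theorem 5.50]{km}, to these sections, starting with the last. It shows that they are all normal. Hence $Z'$ is a hypersurface singularity over $o_t$. The same holds over $0$, since $G$ is a product along $T$.

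Thus $X'=Z'\cap\{u=0\}$ is a family of isolated complete intersection singularities. Its Milnor number is constant, because $\chi(S)=0$. The special fibre then has negative definite Milnor lattice, so it too is smooth or a rational double point, \cite{durfee}. A $\mu$-constant deformation of such a singularity is analytically trivial. So $\partial/\partial t$ lifts to a holomorphic field on $X'$ tangent to the preimage of $\Gamma$. Average this field over the covering group, descend to $X$, and patch with a lift tangent to the boundary. The flow gives $S\cong X_0\setminus\{x\}$.
\end{proof}

\section{Equivariant modules on spaces of algebras}
\label{sec:dmod}

Let $\BB_k$ be the affine scheme of commutative algebra structures with unit on $\C^k$. The group $\gl_k$ acts on it. The orbits are the isomorphism classes, and the stabilizers are the automorphism groups. The discriminant $\delta$ of the trace form is non-zero exactly on the orbit $\gl_k/S_k$ of reduced algebras.

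Let $\HH_k$ be the space of length $k$ subschemes of the fibres of $G$. A local frame for the universal algebra gives a map $\HH_k\times\gl_k\to\BB_k$, and this map is smooth. Indeed, a flat deformation of the algebra can be embedded in $\C^n$, the $p$ equations of the fibre lift to the deformed ideal, and $G$ is a versal deformation of those equations.

Let $\Omega_k\subset\Omega$ be the set where the fibre has length exactly $k$. It is open in $\HH_k$. So the types that occur on it form an open set $\BB^\circ\subset\BB_k$ with finitely many orbits. Algebras of embedding dimension at most $2$ are unobstructed and smoothable. Hence $\BB^\circ$ is smooth of dimension $k^2$.

For $a\in{\mathfrak g}={\mathfrak{gl}}_k$ let $\xi_a$ be the associated vector field. Then $\xi_a\delta=\kappa(a)\delta$, where $\kappa$ is a non-zero multiple of the trace. For a finite-dimensional rational representation $W$ of $\gl_k$ put
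\[
\PP_s(W)=\DD[s]\otimes_{U({\mathfrak g})[s]}W[s]\delta^s,\qquad
\PP(W)=\PP_s(W)/s\PP_s(W)=\DD\otimes_{U({\mathfrak g})}W .
\]
The modules $\PP(W)$ are equivariant, and a map from $\PP(W)$ to an equivariant module $\MM$ is the same as an equivariant map $W\to\Gamma(\MM)$; see L\H{o}rincz and Walther \cite{lw}. As $\BB^\circ$ is quasi-affine, every coherent equivariant module on it is a quotient of some $\PP(W)$.

\begin{lemma}\label{cc}
On $\BB^\circ$ the module $\PP_s(W)$ has no $\delta$-torsion. The module $\PP(W)$ is holonomic, and its characteristic cycle is $\dim W$ times that of $\OO[1/\delta]$.
\end{lemma}
\begin{proof}
Give $s$ order one. The symbols of $\xi_a-s\kappa(a)$, for $a$ in a basis, are $k^2$ equations defining a subscheme $\Xi$ of $T^*\BB^\circ\times\C$. Over $\delta\neq0$ this is the graph of $s\,d\log\delta$.

A non-reduced algebra in $\BB^\circ$ has a non-trivial grading with non-negative weights. So $\kappa$ does not vanish on the Lie algebra of its stabilizer, and over $\delta=0$ the equations force $s=0$. There they define the union of the conormal bundles of finitely many orbits, which has dimension $k^2$.

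Hence $\Xi$ is a complete intersection of dimension $k^2+1$, on which $\delta$ and $s$ are not zero divisors. The graded complex of the Chevalley--Eilenberg complex for $\PP_s(W)$ is the Koszul complex of these equations, tensored with $W$. Thus ${\rm gr}\,\PP_s(W)=\OO_\Xi\otimes W$, which gives the first claim.

In the same way the cycle of $\PP(W)$ is $\dim W$ times the limit, as $s\to0$, of the graphs of $s\,d\log\delta$. By Ginsburg's theorem \cite{ginsburg} that limit is the characteristic cycle of $\OO[1/\delta]$.
\end{proof}

By Kashiwara's index theorem the characteristic cycle determines the Euler characteristics of the stalks. So we obtain the following.

\begin{corollary}\label{dom}
The intersection complex of any orbit closure in $\BB^\circ$ is a quotient of an equivariant perverse sheaf whose stalks have Euler characteristic zero outside the dense orbit.
\end{corollary}

When $p=n$ we can say more. Let $\BB\subset\BB_m$ be the smooth open set of local complete intersection algebras. A basis of the free module $F_*\OO$ gives a map $\beta:B\times\Delta\to\BB$. Off $T$ it maps into $\BB^\circ$ and is transverse to the orbits. Call a holonomic module on $B\times\Delta$ {\em negligible} if its de Rham complex has no vanishing cycles for $t$. The functor $\varphi_t[-1]$ is exact on perverse sheaves, so a module is negligible if and only if its composition factors are.

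\begin{proposition}\label{neg}
Suppose that $p=n$ and $\mu(f_t)$ is constant. Let $\MM$ be an equivariant holonomic module on $\BB$. Then the underived inverse image $\beta^*\MM$, modulo its sections supported on $T$, is negligible.
\end{proposition}
\begin{proof}
Choose a finite-dimensional representation $W\subset\Gamma(\BB,\MM)$ that generates the holonomic module $\beta^*\MM$ near $0$. Put $g=\delta\circ\beta$ and $\EE=\beta^*\PP(W)[1/g]$. This is a regular meromorphic connection with poles along $\VV$. Its vanishing cycles are supported at the origin, so they lie in one degree. Their Euler characteristic is $\pm\dim W\cdot\chi(M_t\setminus\VV)$, which is zero by Lemma~\ref{mu}. Thus $\EE$ is negligible.

Let $\NN=\DD[s]Wg^s\subset\EE[s]g^s$. The modules $\DD[s]Wg^{s-j}$, localized at $s=0$, are commensurable lattices. Their reductions modulo $s$ therefore have the same composition factors, and for large $j$ the reduction is $\EE$; see \cite{ginsburg}. So $\NN/s\NN$ is negligible.

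Off $T$, transversality shows that $\beta^*$ is exact on these modules and that $W$ generates $\beta^*\PP_s(W)$. By Lemma~\ref{cc} it follows that $\NN=\beta^*\PP_s(W)$ there. So off $T$ the module $\NN/s\NN$ maps to $\beta^*\MM$, compatibly with $W$. Any relation among the generators $W$ of $\NN/s\NN$ thus gives a section of $\beta^*\MM$ supported on $T$. Hence the module in the statement is a quotient of $\NN/s\NN$.
\end{proof}

\section{Unfoldings with constant local algebra}
\label{sec:const}

In this section all the $Q_t$ are isomorphic.

\begin{proposition}\label{euler}
If $\mu(f_t)$ is constant, then $\chi(Z\cap M_t)=0$ for every stratum $Z$ of $\Omega$.
\end{proposition}
\begin{proof}
For a perverse sheaf $\FF$ on $N$ put
\[
\nu(\FF)=\dim\Phi(\FF)=(-1)^c\sum_Z\chi(Z\cap M_t)\,\chi(\FF_Z),
\]
where $\FF_Z$ is the stalk at a point of $Z$. By Lemma~\ref{lef}, $\nu$ is additive and non-negative. We use descending induction on $k$. Assume the result for all strata whose fibres have length greater than $k$.

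We first show that the points of $M_t$ with reduced fibre of length $k$ have Euler characteristic zero. For $p=n$ only $k=m$ occurs, and this is Lemma~\ref{mu}.

For $p=n+1$ we use, as in \cite{gomo}, the exact complex
\[
0\to\C_{{\rm Im}\,G}\to G_*\C\to\textstyle\bigwedge^2G_*\C\to\cdots .
\]
The sheaf $\bigwedge^jG_*\C$ has support of dimension at most $P-j$. It is a summand of the direct image of the constant sheaf on the $j$-fold fibre product of $G$. That product is defined by $(j-1)P$ equations in $\C^{j(P-1)}$, so its constant sheaf lies in ${}^pD^{\geq P-j}$. Hence the complexes $\bigwedge^jG_*\C[P-j]$ are perverse. They are the quotients of a filtration of $\C_{{\rm Im}\,G}[P-1]$, on which $\nu$ vanishes by Lemma~\ref{mu}. So $\nu$ vanishes on each of them. The case $j=k$, with the inductive hypothesis, gives the claim.

Now pull back the sheaves of Corollary~\ref{dom} to $\Omega_k$. A perverse sheaf on $\Omega_k$ has an intermediate extension to $N$. By the inductive hypothesis only the strata of $\Omega_k$ contribute to its $\nu$. So $\nu$ is also additive and non-negative on perverse sheaves on $\Omega_k$. By the claim and the corollary it vanishes on the intersection complex of every $\overline Z\cap\Omega_k$. Induction on $\dim Z$ finishes the proof.
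\end{proof}

\begin{lemma}\label{alt}
Every two-dimensional stratum $S$ satisfies (a) or (b) of Proposition~\ref{two}.
\end{lemma}
\begin{proof}
Let $Z=Z(S)$ have type $A$, of length $k$. By (L1) and (L2), $Z\cap M_t=S$. So (a) holds if $\overline Z\setminus Z$ contains a divisor of $\overline Z$. Suppose that it does not.

If $k=m$, then $A$ is local. For otherwise a non-trivial idempotent of the fibre algebra, defined on a finite cover of $Z$, would extend by Hartogs' theorem and give one in $Q_0$.

Let $p=n$. Then $k=m$, and $A$ has codimension $n-2\geq m-1$. So $m\leq7$, and by (\ref{list}) the type $Q_0$ has codimension at most $m+1\leq n$. The normalization of $\overline Z$ is thus the product of a manifold and a normal germ of dimension at most $2$. If $\pi_1(Z)$ is finite, that germ is a quotient singularity. So (b) holds.

Let $p=n+1$. Then $A$ has codimension at most $10$. Its local factors are among
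\[
A_j,\quad I_{2,2},\quad I_{2,3},\quad (x^2,xy,y^2),\quad (x^2,xy,y^3),
\]
of codimensions $2j+1$, $8$, $10$, $7$ and $9$, \cite{mather}.

Suppose first that $A=A'\times\C$ with $A'\neq0$. Let $Z_1$ be the normalized branch of the closure of type $A'$ in which $Z$ is a divisor. In $Z_1\times\C^n$ the fibres of $G$ are defined by $n+1$ equations. Their zero set is finite over the target. It has a component over $\overline Z$, given by the factor $\C$, and another dominating $Z_1$. By Grothendieck's connectedness theorem it is connected in dimension $\dim Z_1-2$. So the first component meets the others along a divisor. This divisor lies over $\overline Z\setminus Z$, a contradiction. From the list we conclude that $k\leq6$.

Suppose next that $k<m$. Let $\widetilde Z$ be the closure of $Z$ in $\HH_k$. The module $G_*\OO$ has a symmetric presentation $\OO^h\to\OO^h$, \cite{mp}. On $\widetilde Z$ this factors through a square map $K^\vee\to K$, where $K$ is the kernel of the map from $\OO^h$ onto the universal algebra. Its determinant vanishes exactly where the subscheme is not the whole fibre, and in particular over $0$. Let $\Theta$ be a component of this divisor. We show that $\Theta$ is generically finite over the target, which is again a contradiction.

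There are finitely many algebras of length at most $6$, \cite{poonen}. If a local one, $A'$, needs more than $n+1$ equations in $\C^n$, then it has embedding dimension at least $3$ or is $\C[x,y]/(x,y)^3$. The list then gives $\dim A'+\dim\aut A'\geq12$. So a type that occurs on a divisor of $\widetilde Z$ needs at most $n+1$ equations at each point. For such a subscheme, $n+1$ general elements of its ideal define it exactly. By versality, $\Theta$ is therefore not a component of the locus of subschemes of a given type. So its general subscheme has type $A$.

By versality again, along $\Theta$ the equations degenerate in one of the two ways possible in codimension one. They may acquire one further reduced zero. Or they may fail to generate the ideal at a factor $(x^2,xy,y^2)$ or $(x^2,xy,y^3)$, and there the fibre becomes $I_{2,2}$ or $I_{2,3}$. These two algebras are Gorenstein, so each has just one subscheme of colength one. In both cases the subscheme cannot move in the fibre. Thus $\Theta$ is generically finite.

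Hence $k=m$, and $A$ is local of length at most $5$. Then $Q_0$ has embedding dimension at most $2$, so the locus of fibres of length $k$ is smooth at $0$. If $A=(x^2,xy,y^3)$, then $A\cong Q_0$ and $\overline Z$ is smooth. In the other cases the character group of $\aut A$ has rank one, and the determinant has infinite order in it. So line bundles on the orbit $\gl_k/\aut A$ are torsion. The normal bundle of $Z$ in the smooth locus just mentioned is pulled back from this orbit. Hence $K_Z$ is torsion and (b) holds.
\end{proof}

\begin{theorem}\label{constalg}
Let $f:(\C^n,0)\to(\C^p,0)$ have an isolated instability and any corank, with $p=n\leq8$ or $p=n+1\leq12$. Let $F$ be a good unfolding with constant local algebra. Then $F$ is topologically trivial if and only if $\mu(f_t)$ is constant.
\end{theorem}
\begin{proof}
One direction is in Lemma~\ref{mu}. Suppose that $\mu(f_t)$ is constant. By Theorem~\ref{triv} it suffices to show that every stratum $S$ is a cylinder. We use induction on $d=\dim S$. By Proposition~\ref{euler} there is no stratum with $d=0$.

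Let $j$ be the inclusion of $Z=Z(S)$ in $N$, and let $L$ be a local system on $Z$. By Lemma~\ref{end}(ii), $\Phi(j_!L)=\Phi(Rj_*L)$. As $Rj_*L[d+c]\in{}^pD^{\geq0}$, Lemma~\ref{lef} gives
\[
H^i_c(S;L)=0\qquad\mbox{for }i<d .
\]
By Proposition~\ref{euler}, $\chi(S)=0$. For $d=1$ we apply Proposition~\ref{high}(i). For $d=2$ we apply Proposition~\ref{two} and Lemma~\ref{alt}.

Let $d\geq3$. By (L1) and (L2), $\pi_1(S)\cong\pi_1(Z)$, so every local system on $S$ extends to $Z$. As $G$ is a product along $T$, (L2) at $o_t$ gives $\pi_1(S_\eta)\cong\pi_1(Z)$. By Lemma~\ref{end}(i), $\pi_1(R)\to\pi_1(S)$ is injective. Now Proposition~\ref{high}(ii) applies.
\end{proof}

\section{The equidimensional case}
\label{sec:equi}

We now take $p=n$ and remove the hypothesis on the algebra. As $F$ is good, every $Q_t$ has length $m$. In the next three lemmas $\mu(f_t)$ is constant, and $Q_t\not\cong Q_0$ for $t\neq0$.

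The functor $\Phi$ is no longer known to be exact. In its place we use the space $\II$ of pairs $(A,e)$, where $A\in\BB$ and $e\neq0,1$ is an idempotent of $A$. The projection $\pi:\II\to\BB$ is affine, \'etale and equivariant. Its image consists of the non-local algebras, and so misses $\beta(T)$.

\begin{lemma}\label{nonloc}
Let $S_A\subset M_t$ be the set of points of a non-local type $A$. Then $H_c^*(S_A;\beta^*L)=0$ for every equivariant local system $L$ of complex vector spaces on the orbit of $A$.
\end{lemma}
\begin{proof}
Let $\FF$ be an equivariant perverse sheaf on $\II$. Then $R\pi_*\FF$ is perverse; let $\MM$ be the corresponding module. The derived inverse image $L\beta^*\MM$ lies in degrees $\leq0$. It has no local cohomology along $T$, so it is the derived direct image of a module on the complement of $T$. Hence it lies in degree $0$ and has no sections supported on $T$. By Proposition~\ref{neg} it is negligible.

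Dually, the complex of sheaves $\beta^*\pi_!\FF$ has no vanishing cycles. It vanishes on $T$, so $R\Gamma_c(M_t;\beta^*\pi_!\FF)=0$. The same follows for every equivariant complex $\FF$. Let $j$ be the inclusion of the orbit. Then $j_!L$ is a summand of $\pi_!\pi^*j_!L$, since $\pi$ is a finite covering over the orbit.
\end{proof}

\begin{lemma}\label{deep}
The type $Q_0$ has codimension greater than $n$. In particular $m\geq n$.
\end{lemma}
\begin{proof}
Suppose that its orbit $O$ has codimension $\tau\leq n$. Then $X=\beta^{-1}(O)$ is a complete intersection of dimension at least $1$, meeting $T$ only at $0$. Its fibre $X_0$ has an isolated singularity, with Milnor fibre $X_t$.

Take for $\MM$ the intersection module of $\overline O$. Near $0$, $\beta^*\MM$ is the local cohomology module $\HH^\tau_X(\OO)$, which has no sections supported at a point. It corresponds to the dual of the constant sheaf on $X$. So Proposition~\ref{neg} says that $X_t$ is acyclic. Then $X_0$ is smooth, $\beta|B\times\{0\}$ is transverse to $O$, and $f$ is stable. This is a contradiction.

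If $m<n$, then $m\leq7$, and (\ref{list}) would give $\tau\leq m+1\leq n$.
\end{proof}

\begin{lemma}\label{loc}
Every stratum of local type is a cylinder.
\end{lemma}
\begin{proof}
Let $C\subset M_t$ be the closed set of points of local type. As $H_c^*(M_t)=0$, Lemma~\ref{nonloc} gives $H_c^*(C;\C)=0$. A local type has codimension at least $m-1$. So if $m>n$, then $C$ is finite and hence empty.

Suppose that $m=n$. Then $C$ is a curve of type $A_{m-1}$, together with $k$ points of embedding dimension $2$. If $k=0$, its components are half-open annuli. So we must prove $k=0$. By Lemma~\ref{deep}, $Q_0$ is not an $A_j$ or an $I_{a,b}$, and so $m\geq6$.

Let $\Sigma$ be the space of pairs consisting of a source point of $G$ and a line in the kernel of $dG$ there. It is smooth of dimension $P-1$. Its map $\rho$ to the target is small, because corank $r$ has codimension $r^2$. So $\FF=R\rho_*\C$ is perverse after a shift by $P-1$. At a point of local type and embedding dimension $r$ its stalk is $H^*({\mathbb P}^{r-1})$.

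By Lemma~\ref{nonloc}, $H^j_c(M_t;\FF)=H^j_c(C;\FF)$. This is $\C^k$ for $j=2$ and zero otherwise. Let $r_t$ be the corank of $f_t$. By Lemma~\ref{lef}, for $j<n-1$ the same group is the kernel of the surjection
\[
H^j({\mathbb P}^{r_0-1})\to H^j({\mathbb P}^{r_t-1}).
\]
As $2^{r_0}\leq m\leq8$ we have $r_0\leq3$. If $r_0=3$, then $j=4$ gives $r_t=3$. So $j=2$ gives $k=0$, unless $r_0=2$, $r_t=1$ and $k=1$.

In that remaining case $\dis(f)$ has exactly one point of local type and embedding dimension $2$. Every type of codimension $n$ adjacent to $Q_0$ occurs in $\dis(f)$. So it suffices to find two different types $I_{a,b}$ with $a+b=m$ adjacent to $Q_0$. By Giusti's classification \cite{giusti}, $Q_0$ is one of
\[
(x^2,y^3),\quad(x^2+y^3,xy^2),\quad(x^2+y^3,y^4),\quad(x^2,y^4),\quad(x^2+y^4,xy^2).
\]
Parametrize the cubic $x^2+sxy+y^3=0$ by $y=-\lambda(\lambda+s)$, $x=\lambda y$. For $a,b\geq2$ the function $\lambda^a(\lambda+s)^b$ is a polynomial in $x$, $y$ and $s$. For $s\neq0$ it cuts out $I_{a,b}$. For $s=0$ and $a+b=6,7,8$ it cuts out the first three algebras. This deals with them, and the fourth deforms to the third. The fifth deforms to
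\[
(x^2+y^4+sxy,\ xy^2)\quad\mbox{and}\quad(x^2+y^4-2sxy-2sy^3,\ y(xy+sx+sy^2)),
\]
which are $I_{3,5}$ and $I_{2,6}$.
\end{proof}

The last ingredient replaces the Lefschetz theorem at $o_t$.

\begin{lemma}\label{morse}
Let $S$ be a stratum of non-local type and dimension $d\geq1$. If the other strata in its closure are cylinders, then $(S,R)$ is $(d-1)$-connected.
\end{lemma}
\begin{proof}
The pull-back $\II'$ of $\II$ by $\beta$ is closed in $B\times\Delta\times\C^m$ and \'etale over $B\times\Delta$. On it the function $\psi=|e|^2+|y|^2$ is strictly plurisubharmonic on fibres and proper over $\Delta$. It tends to infinity as $y\to0$. Call a point {\em bad} if $d\psi=\lambda\,d|y|$, with $\lambda\geq0$, on its stratum in the fibre. This is a closed condition, as it can be tested on admissible fields.

For $t=0$ there is no bad point with $|y|$ small. Otherwise the curve selection lemma would give a curve along which $y\to0$ and $\psi$ does not increase. We choose $\epsilon$ accordingly.

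We claim that for small $t$ there is no bad point with $|y|=\epsilon$. If there were, curve selection in $B\times\Delta\times{\mathbb P}^m$ would give a curve of such points with $t\to0$ and $\psi\to\infty$. A liftable holomorphic field acts on $F_*\OO$ as a derivation, and so kills $e$. The coordinates of $e$ therefore satisfy linear differential equations with holomorphic coefficients. So $v(\log\psi)$ is bounded over the collar for every admissible $v$. The velocity of the curve is a bounded combination of admissible fields, plus a vector tangent to a stratum of $\partial M_t$. At a bad point $d\psi$ kills this last vector. Thus $\log\psi$ is bounded on the curve, a contradiction.

Let $\widetilde S\subset\II'$ be the finite cover of $S$, and put $O=\widetilde S\cap\{\psi\geq K\}$. Choose $K$ so that $O\subset\widetilde R$, and then $\eta$ so that $\widetilde S_\eta\subset O$. Perturb $\psi$ to a stratified Morse function on the compact set $\{\psi\leq K\}$, and lower the level from $K$. Critical points on the boundary contribute trivial Morse data, since none is bad. So $(\widetilde S,O)$ is $(d-1)$-connected by (L1). By Lemma~\ref{end}(i), $O\to\widetilde R$ is onto on all homotopy groups. Hence $(\widetilde S,\widetilde R)$, and with it $(S,R)$, is $(d-1)$-connected.
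\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $f:(\C^n,0)\to(\C^n,0)$, $n\leq8$, have an isolated instability and any corank. A good unfolding $F$ of $f$ is topologically trivial if and only if the discriminant Milnor number $\mu(f_t)$ is constant. In that case the trivializing homeomorphisms can be chosen to preserve the parameter axes and to be diffeomorphisms off them.
\end{theorem}
\begin{proof}
By Lemma~\ref{mu} and Theorem~\ref{triv}, we must show that if $\mu(f_t)$ is constant then every stratum is a cylinder. For constant $Q_t$ this was done in the proof of Theorem~\ref{constalg}. The set of $t$ with $Q_t\cong Q_0$ is analytic near $0$, so we may assume that $Q_t\not\cong Q_0$ for $t\neq0$.

Strata of local type are cylinders by Lemma~\ref{loc}. For a stratum $S$ of non-local type we use induction on $d=\dim S$. By Lemma~\ref{nonloc}, $d\neq0$. By Lemmas~\ref{nonloc} and~\ref{morse}, $(S,R)$ is $(d-1)$-connected and $\chi(S)=0$. If $d\neq2$, then Proposition~\ref{high} applies.

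If $d=2$, then condition (a) of Proposition~\ref{two} holds. For otherwise the corresponding stratum of $M_0$ is closed, and its cover in $\II'$ is a punctured normal surface germ. The idempotent $e$ then extends over the puncture, giving a non-trivial idempotent of the local algebra $Q_0$.
\end{proof}

Goodness can itself be expressed numerically.

\begin{corollary}
Let $f$ be as in Theorem~\ref{main} and let $F$ be any origin-preserving unfolding. Then $F$ is good and topologically trivial if and only if the local degree and the discriminant Milnor number of $f_t$ are constant.
\end{corollary}
\begin{proof}
The degree is constant if and only if $F^{-1}(T)=\{0\}\times\Delta$. By \cite{dm}, the discriminant Milnor numbers of $f_t$ at the points of the target have sum at most $\mu(f)$, and each unstable point contributes at least $1$. So if both invariants are constant, then $F$ is good. Now apply the theorem.
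\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} contains the classical problem for hypersurfaces in up to seven variables. The germ $(x,y)\mapsto(x,y^3+\varphi(x)y)$ considered in \cite{houston} has discriminant Milnor number $\mu(\varphi)$, and its cuspidal edge is $\varphi=0$. For $n=4$ this edge is an arbitrary isolated surface singularity in $\C^3$. So an argument like that of Section~\ref{sec:two} cannot be avoided.

Three questions are left open.

For $p=n+1$ we have not removed the hypothesis on the local algebra. The proof in Section~\ref{sec:equi} uses the flatness of $F$, through the map $\beta$ and the space of idempotents, and we know of no substitute for images.

We have also not treated $p=n+1$ with $12\leq n\leq14$. The main obstacle there is Lemma~\ref{alt}, which is needed only when the normalized closure of a two-dimensional stratum has a quotient singularity and no boundary curve.

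Finally, the discriminant Milnor number is also defined for $n>p$. The fibres are then no longer finite, and one would need a replacement for the variety of algebras in Section~\ref{sec:dmod}.

\end{document}
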